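\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Hyper-K\"ahler metrics, polynomial oscillators and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{DM}, Dunajski and Moy showed that the isomonodromic flows of the deformed polynomial oscillator of degree $2n+1$ underlie a complex hyper-K\"ahler metric in dimension $4n$. The metric is compatible with the symplectic form on the unfolding of the $A_{2n}$ singularity, and has a homothety and a projectable hyper-Lagrangian foliation.

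We give a short proof of this theorem. A single identity for Laurent series at an apparent singularity shows that the flows form a Lax distribution. The same identity shows that their contraction with a manifestly closed $2$-form is the sum of the residues of a rational function, and so vanishes. The metric, the homothety and the foliation are then read off from this $2$-form.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{B} Bridgeland introduced Joyce structures as a geometric way of recording Donaldson--Thomas invariants. Their main ingredient is a complex hyper-K\"ahler metric on a manifold fibred over a space of stability conditions \cite{BS}. The example belonging to the $A_2$ quiver was obtained in \cite{BM} from the isomonodromy of a deformed cubic oscillator. Dunajski and Moy \cite{DM} extended the construction of the metric to every odd degree, starting from the equation
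\begin{equation}\label{schro}
Y''=Q(x)Y,\qquad Q=z^2Q_0+zQ_1+Q_2,\qquad z=\hbar^{-1}\in\C^*,
\end{equation}
in which
\[
Q_0=x^{2n+1}+\sum_{k=1}^n a_kx^{n+k-1}+\sum_{k=1}^n b_kx^{k-1},\qquad
Q_1=\sum_{i=1}^n\frac{p_i}{x-q_i}+R(x).
\]
Here $p_i^2=Q_0(q_i)$, and $R$ is a polynomial with $\deg R<n$. The term $Q_2$, recalled in \S\ref{potential}, makes each $q_i$ an apparent singularity.

The polynomials $Q_0$ with simple zeros form an open set $M=\mathrm{Quad}(0,\{2n+5\})$ of $\C^{2n}$. It carries a symplectic form $\omega$, coming from the intersection pairing of the curves $y^2=Q_0(x)$. The data $(Q_0,q,p,R)$ form a $4n$-dimensional manifold $X$ with a projection $\pi:X\to M$. As in \cite[\S8]{DM}, we take the $q_i$ to be distinct and the $p_i$ to be non-zero.

\begin{defn}[Projectable hyper-Lagrangian foliation \cite{DM}]
Let $(g,I,J,K)$ be a complex hyper-K\"ahler structure on $X$ for which\footnote{The combination $J-\ii K$ is also used in \cite{DM}. The two conventions are exchanged by $(I,K)\mapsto(-I,-K)$.} $\ker(J+\ii K)=\ker d\pi$. A foliation $\B\subset TX$ is hyper-Lagrangian if it is Lagrangian for each of $g(I\cdot,\cdot)$, $g(J\cdot,\cdot)$ and $g(K\cdot,\cdot)$. It is projectable if $d\pi(\B)$ is a rank-$n$ foliation of $M$.
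\end{defn}

Our aim is a simpler proof of the main result of \cite{DM}.

\begin{thm}[{\cite[Theorem 1.4]{DM}}]\label{main}
For every $n\geq1$, the isomonodromic flows of \eqref{schro} define a $(2n,2)$-paraconformal structure on $X$. One of its compatible metrics $g$ is complex hyper-K\"ahler, with complex structures $I,J,K$ such that
\[
g\big(\tfrac12(J+\ii K)\,\cdot\,,\cdot\,\big)=\pi^*\omega .
\]
There is a vector field $W$ with $\mathcal{L}_Wg=g$, and $X$ has a projectable hyper-Lagrangian foliation.
\end{thm}

The proof in \cite{DM} computes the flows and their dual coframe explicitly. It matches one of the $2$-forms of the metric with $\pi^*\omega$ component by component, and reduces the closure of another to matrix identities which need long calculations. Moy \cite{M} later found a geometric route, which allows several poles of odd order and yields a full Joyce structure. In outline, he uses the Gauss--Manin connection to pull back the intersection pairings of the $\hbar$-dependent curves $y^2=Q(x)$. He calculates the isomonodromic deformations, identifies them with the kernel of the resulting $2$-form, and then shows that this form is $\mathcal{O}(2)$-valued in $\hbar$.

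We take from \cite{M} the strategy of exhibiting the flows as the kernel of a closed $2$-form, and we claim no novelty for the form itself (see Remark \ref{moy}). We write it in the Poincar\'e--Cartan shape familiar from the Hamiltonian theory of isomonodromy \cite{O,Y}, which was worked out for the Painlev\'e I hierarchy in \cite{T,MA}. Residue formulae for such forms are also well established \cite{K}. For $n=1$, the description of the $\hbar$-dependence as a shift of momentum appears in \cite[\S2]{BDM}. None of the results of these papers is assumed here.

The simplification rests on Lemma \ref{local}, which expresses the deformation equation at $q_i$ in terms of residues. It lets us contract the $2$-form $\Omega$ with an isomonodromic vector $V$ without first solving for $V$. If $A(x)$ is the rational function which generates $V$, then
\[
\Omega(V,\cdot)=\frac12\sum_{P\in\CP^1}\Res_P(A\,dQ)=0 .
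\]
We also use the $p_i$, rather than the $b_i$, as coordinates. The Lax form of the flows then follows by counting degrees in $z$, and the hyper-Lagrangians are coordinate planes. Thus we need neither formulae for the flows, nor the curves $y^2=Q(x)$ and their cohomology. The integrability of the flows is a consequence of the argument and is not assumed. Apart from textbook facts we quote only the standard isomonodromy criterion \eqref{fuchs}, which is also the starting point of \cite{DM}.

In \S\ref{lax} we prove the criterion by which hyper-K\"ahler metrics will be recognised. In \S\ref{iso} we establish the local identity and obtain the paraconformal structure. In \S\ref{metric} we construct $\Omega$ and complete the proof of Theorem \ref{main}.

\section{Lax distributions and complex hyper-K\"ahler metrics}\label{lax}

\subsection{Notation}
All tensors are holomorphic, and $\ii=\sqrt{-1}$. Greek indices run from $1$ to $2n$ and are summed when repeated. Other sums are written out. For $1$-forms we put $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$ and $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$.

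A prime denotes $\p/\p x$. The exterior derivative $d$ and tangent vectors to $X$ act with $x$ and $z$ held fixed. We write $\Res_Pf$ for the residue of $f\,dx$, so that $\Res_\infty f$ is minus the coefficient of $x^{-1}$. Each $O$-term is the tail of a convergent Laurent or Puiseux series, and may be differentiated term by term.

\subsection{Paraconformal structures}
A \emph{Lax distribution} on a $4n$-dimensional manifold is a family
\begin{equation}\label{laxform}
L(z)=\spn\{zE_\alpha+F_\alpha\}_{\alpha=1}^{2n},\qquad z\in\C^*,
\end{equation}
where $E_\alpha,F_\alpha$ is a frame independent of $z$. We denote the dual coframe by $E^\alpha,F^\alpha$. The frame identifies the tangent bundle with a tensor product of bundles of ranks $2n$ and $2$, and such an identification is a \emph{$(2n,2)$-paraconformal structure} \cite{BE}. Its \emph{compatible metrics} are
\begin{equation}\label{compatible}
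g=2e_{\alpha\beta}\,E^\alpha\odot F^\beta,
\end{equation}
where $e$ is an invertible skew matrix of functions.

This family of metrics depends only on $L$. Indeed, the spans of the $E_\alpha$ and of the $F_\alpha$ are the limits of $L(z)$ at $\infty$ and $0$, and $L(1)$ is the graph of $E_\alpha\mapsto F_\alpha$. So $L$ determines the frame up to applying the same invertible matrix to both halves.

A metric is \emph{complex hyper-K\"ahler} if there are endomorphisms with $I^2=J^2=K^2=IJK=-1$ which preserve it and are parallel for its Levi-Civita connection $\nabla$. We shall use
\begin{equation}\label{IJK}
\begin{aligned}
IE_\alpha&=-\ii E_\alpha,&\qquad JE_\alpha&=-F_\alpha,&\qquad KE_\alpha&=-\ii F_\alpha,\\
IF_\alpha&=\ii F_\alpha,& JF_\alpha&=E_\alpha,& KF_\alpha&=-\ii E_\alpha,
\end{aligned}
\end{equation}
which satisfy the quaternion relations.

\subsection{Hyper-K\"ahler metrics from closed $2$-forms}
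The following is a version of the usual twistor criterion \cite{G,HKLR}; see also \cite[\S2]{M}. We include a proof.

\begin{prop}\label{criterion}
Let $L$ be a Lax distribution, and let $\Omega_0,\Omega_1,\Omega_2$ be closed $2$-forms with $\Omega_0$ of rank $2n$. Suppose that $L(z)$ lies in the kernel of
\[
\Omega(z)=z^2\Omega_0+z\Omega_1+\Omega_2
\]
for all $z\in\C^*$. Then there is a compatible metric $g$ which is complex hyper-K\"ahler for \eqref{IJK}, and
\begin{equation}\label{kahlerforms}
g(I\cdot,\cdot)=\ii\Omega_1,\qquad g(J\cdot,\cdot)=\Omega_0+\Omega_2,\qquad g(K\cdot,\cdot)=\ii(\Omega_2-\Omega_0).
\end{equation}
In particular $g(\frac12(J+\ii K)\cdot,\cdot)=\Omega_0$. The $-\ii$ and $+\ii$ eigenbundles of $I$ are $\ker\Omega_0$ and $\ker\Omega_2$ respectively.
\end{prop}

\begin{proof}
The $1$-forms $E^\alpha-zF^\alpha$ span the annihilator of $L(z)$, so
\[
\Omega(z)=\tfrac12e_{\alpha\beta}\,(E^\alpha-zF^\alpha)\wedge(E^\beta-zF^\beta),\qquad e_{\alpha\beta}:=\Omega(z)(E_\alpha,E_\beta).
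\]
Both $e_{\alpha\beta}$ and $z^2e_{\alpha\beta}=\Omega(z)(F_\alpha,F_\beta)$ are polynomials in $z$ of degree at most two. Hence $e$ is independent of $z$, and
\[
\Omega_0=\tfrac12e_{\alpha\beta}F^\alpha\wedge F^\beta,\qquad
\Omega_1=-e_{\alpha\beta}E^\alpha\wedge F^\beta,\qquad
\Omega_2=\tfrac12e_{\alpha\beta}E^\alpha\wedge E^\beta .
\]
The rank assumption makes $e$ invertible. Define $g$ by \eqref{compatible}. Evaluating on the frame gives \eqref{kahlerforms} and the claim about eigenbundles. The forms \eqref{kahlerforms} are skew, so $I,J,K$ preserve $g$.

Let $P$ be $J$ or $K$. Its eigenbundles are $L(\pm\ii)$ or $L(\pm1)$ respectively. They are null for $g$, and they are integrable because $L(z)$ is exactly the kernel of the closed form $\Omega(z)$. Take vector fields $U,V,Z$, each lying in an eigenbundle, with eigenvalues $c_U,c_V,c_Z\in\{\pm\ii\}$. Then
\[
T(U,V,Z):=g\big((\nabla_UP)V,Z\big)=(c_V+c_Z)\,g(\nabla_UV,Z).
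\]
This vanishes if $c_V\neq c_Z$. The cyclic sum of $T$ is zero because $g(P\cdot,\cdot)$ is closed, so $T(U,V,Z)$ also vanishes if $c_U\neq c_V=c_Z$. Finally, if $c_U=c_V=c_Z$, then the three fields lie in one null integrable distribution, and every term in the Koszul formula for $g(\nabla_UV,Z)$ is zero. Thus $J$, $K$ and $I=JK$ are parallel.
\end{proof}

\section{Isomonodromy and apparent singularities}\label{iso}

\subsection{The potential}\label{potential}
Partial fractions and Lagrange interpolation give the following fact.
\begin{itemize}
\item[$(*)$] A rational function which is $O(x^{n-1})$ at infinity, and has no finite poles other than the $q_i$, is determined by its principal parts and constant terms at the $q_i$. These can be prescribed freely.
\end{itemize}
Near $q_i$ put $s=x-q_i$, and define $v_i$ by
\[
Q_1=\frac{p_i}{s}+2p_iv_i+O(s).
\]
The term $Q_2$ of \cite[\S7.2]{DM} is the function of the type described in $(*)$ with
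\[
Q_2=\frac{3}{4s^2}+\frac{v_i}{s}+v_i^2+O(s)
\]
at each $q_i$. Since $Q_0=p_i^2+O(s)$, we have
\begin{equation}\label{apparent}
Q=\frac{3}{4s^2}+\frac{u_i}{s}+u_i^2+w_is+O(s^2),\qquad u_i=zp_i+v_i .
\end{equation}
All we need to know about $w_i$ is that, like $Q$, it is a polynomial in $z$ of degree at most two.

Interpolation recovers $b$ from the equations $Q_0(q_i)=p_i^2$, and $Q_1$ from $(q,p,v)$. Thus $(a,q,p,v)$ identifies $X$ with an open set of $\C^{4n}$, and we use these coordinates throughout. Put
\[
\B=\spn\Big\{\frac{\p}{\p p_i},\frac{\p}{\p v_i}\Big\}_{i=1}^n .
\]
On $\B$ we have $2p_i\,dp_i=\sum_kq_i^{k-1}db_k$. The Vandermonde matrix is invertible and $p_i\neq0$, so in the coordinates $(a,b)$ of $M$,
\begin{equation}\label{projects}
d\pi(\B)=\spn\Big\{\frac{\p}{\p b_k}\Big\}_{k=1}^n .
\end{equation}
As the $a_k$ are coordinates on both spaces, it follows that $\pi$ is a submersion.

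By the standard criterion \cite{U,JMU}, in the form used in \cite[\S7.3]{DM}, a deformation of \eqref{schro} is isomonodromic when it is compatible with an equation $\dot Y=AY'-\frac12A'Y$ in which $A$ is rational in $x$. That is, a tangent vector $V$ to $X$ is \emph{isomonodromic} if and only if
\begin{equation}\label{fuchs}
V(Q)=DA,\qquad\text{where}\quad DA:=AQ'+2A'Q-\tfrac12A''',
\end{equation}
for some rational function $A$. From now on $L(z)$ denotes the space of such vectors.

\subsection{A local identity}
Differentiating \eqref{apparent} along $X$, with $ds=-dq_i$, gives
\begin{equation}\label{dQ}
dQ=\phi_i\,dq_i+\psi_i\,du_i+O(s),\qquad
\phi_i:=\frac{3}{2s^3}+\frac{u_i}{s^2}-w_i,\quad \psi_i:=\frac1s+2u_i .
\end{equation}
The same two functions describe the right-hand side of \eqref{fuchs}.

\begin{lemma}\label{local}
If $A$ has at most a simple pole at $q_i$, then
\[
DA=-\Res_{q_i}(A\psi_i)\,\phi_i+\Res_{q_i}(A\phi_i)\,\psi_i+O(s).
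\]
\end{lemma}

\begin{proof}
Drop the index $i$, and let $c$ be the coefficient of $s^2$ in \eqref{apparent}. For every integer $m$,
\begin{equation}\label{monomial}
\begin{split}
Ds^m={}&-\tfrac12(m+1)(m-1)(m-3)s^{m-3}+(2m-1)us^{m-2}+2mu^2s^{m-1}\\
&+(2m+1)ws^m+(2m+2)cs^{m+1}+O(s^{m+2}).
\end{split}
\end{equation}
If $A=O(s^3)$, then $DA=O(s)$ and both residues vanish. By linearity four cases remain:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
A& DA \text{ modulo } O(s)&\Res_q(A\psi)&\Res_q(A\phi)\\ \hline
s^{-1}&-3us^{-3}-2u^2s^{-2}-ws^{-1}=-2u\phi-w\psi&2u&-w\\
1&-\frac32s^{-3}-us^{-2}+w=-\phi&1&0\\
s&us^{-1}+2u^2=u\psi&0&u\\
s^2&\frac32s^{-1}+3u=\frac32\psi&0&\frac32
\end{array}
\]
The identity holds in each row.
\end{proof}

\subsection{The isomonodromic flows}
Let $\A$ be the span of the functions $(x-q_j)^{-1}$, $j=1,\dots,n$. If a rational function $A$ has leading term $x^m$ at infinity, then
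\begin{equation}\label{leading}
AQ_0'+2A'Q_0=(2n+2m+1)\,x^{2n+m}+O(x^{2n+m-1}).
\end{equation}
The coefficient is odd, and therefore non-zero.

\begin{lemma}\label{flows}
A tangent vector $V$ and a rational function $A$ satisfy \eqref{fuchs} if and only if $A\in\A$ and
\begin{gather}
\sum_{k=1}^nV(a_k)\,x^{n+k-1}=AQ_0'+2A'Q_0+O(x^{n-1})\quad\text{at infinity},\label{flowa}\\
V(q_i)=-\Res_{q_i}(A\psi_i),\qquad V(u_i)=\Res_{q_i}(A\phi_i),\qquad i=1,\dots,n.\label{flowq}
\end{gather}
\end{lemma}

\begin{proof}
The function $V(Q)$ has poles of order at most three at the $q_i$, has no other finite poles, and is $O(x^{2n-1})$. A finite pole of $A$ of order $k$ gives a pole of $DA$ of order $k+3$, unless it is a simple pole at some $q_i$. This is clear where $Q$ is regular, and follows from \eqref{monomial} at the $q_i$. At infinity the leading term of $DA$ is $z^2$ times that of \eqref{leading}, so $DA=O(x^{2n-1})$ requires $A=O(x^{-1})$. Hence \eqref{fuchs} forces $A\in\A$.

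Now let $A\in\A$ and put $G=V(Q)-DA$. Since $Q=z^2Q_0+O(x^{n-1})$, equation \eqref{flowa} says that $G=O(x^{n-1})$. By \eqref{dQ} and Lemma \ref{local}, the equations \eqref{flowq} say that $G=O(s)$ at each $q_i$, because $\phi_i$ and $\psi_i$ are independent modulo $O(s)$. By $(*)$ these conditions together are equivalent to $G=0$.
\end{proof}

\begin{prop}[$A_{2n}$ Lax distribution]\label{islax}
The isomonodromic vectors $L(z)$ form a Lax distribution on $X$.
\end{prop}

\begin{proof}
Recall that $V(u_i)=zV(p_i)+V(v_i)$. For $A=0$, the solutions of \eqref{flowa} and \eqref{flowq} are therefore spanned by $zE_j+F_j$, $j=1,\dots,n$, where $E_j=\p/\p v_j$ and $F_j=-\p/\p p_j$. These $2n$ fields span $\B$.

For $A=(x-q_j)^{-1}$, the equations prescribe values of $V(a_k)$ and of $V(q_i)+2zp_j\delta_{ij}$ which do not depend on $z$. They prescribe $V(u_i)$ as a polynomial $k_iz^2+l_iz+m_i$, and we meet this condition by choosing $V(p_i)=k_iz+l_i$ and $V(v_i)=m_i$. The resulting solution is affine in $z$. Call it $zE_{n+j}+F_{n+j}$. By linearity, $L(z)$ has the form \eqref{laxform}.

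It remains to see that we have a frame. Modulo $\B$ we have $E_{n+j}=-2p_j\,\p/\p q_j$, so the fields $E_j,F_j,E_{n+j}$ span the common kernel of the $da_k$. A non-zero $A\in\A$ is a non-zero polynomial divided by $\prod_j(x-q_j)$, so its leading exponent at infinity is $m\geq-n$. By \eqref{leading} and \eqref{flowa}, the corresponding $V(a_k)$ are not all zero. Thus the matrix $F_{n+j}(a_k)$ is invertible, as required.
\end{proof}

\section{The $A_{2n}$ metric and its symmetries}\label{metric}

\subsection{The symplectic form on the base}
Consider a series in half-integer powers of $x$, with exponents bounded above and with coefficients which are functions on $M$ or $X$. Write it and its primitive as
\[
f=\sum_{r}f_r\,x^{r-1},\qquad \p^{-1}f=\sum_r\frac{f_r}{r}\,x^r .
\]
Here and below $r$ runs over $\mathbb{Z}+\frac12$. Define
\begin{equation}\label{varpi}
\varpi_f(U,V):=\Res_\infty\Big(\big(\p^{-1}U(f)\big)\,V(f)\Big)=-\sum_r\frac1r\,U(f_r)V(f_{-r}).
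\end{equation}
Pairing $r$ with $-r$ shows that this is a closed $2$-form, given by the finite sum
\begin{equation}\label{darboux}
\varpi_f=\sum_{r>0}\frac1r\,df_{-r}\wedge df_r .
\end{equation}

Let $\Sigma$ be the compact curve $y^2=Q_0(x)$. For $U$ tangent to $M$, the differential $U(y)\,dx=U(Q_0)\,dx/2y$ is holomorphic away from the single point over $\infty$. It therefore has no residue, and defines a class in $H^1(\Sigma,\C)$. The canonical form on $M$, normalised as in \cite[\S8.1]{DM}, is
\[
\omega(U,V)=\frac{1}{4\pi\ii}\int_\Sigma[U(y)dx]\cup[V(y)dx].
\]
The Riemann bilinear relation \cite[III.3]{FK} states that, for meromorphic differentials $\xi,\eta$ without residues, $\int_\Sigma[\xi]\cup[\eta]$ is $2\pi\ii$ times the sum of the residues of $h\eta$, where $h$ is a local primitive of $\xi$ at each pole. A residue at the branch point over $\infty$ is twice the corresponding residue in $x$. Expanding $y=x^{n+1/2}+\cdots$, we obtain
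\[
\omega=\varpi_y .
\]

Write $c_k$ for the coefficient of $x^k$ in $Q_0$. The binomial series shows that $y_r$ is constant for $r>n$, and that
\[
y_{k-n+1/2}=\tfrac12c_k+(\text{a polynomial in }c_{k+1},\dots,c_{2n-1}),\qquad 0\leq k\leq 2n-1 .
\]
So the $y_r$ with $|r|<n$ are coordinates on $M$, and $\omega$ is symplectic by \eqref{darboux}. Moreover the $y_r$ with $r>0$ depend only on $a$.

\subsection{The closed $2$-form}
Let $\sigma=zx^{n+1/2}+\cdots$ be the expansion of $\sqrt Q$ at infinity, and set
\begin{equation}\label{Omega}
\Omega(z):=\varpi_\sigma+\frac12\sum_{i=1}^n du_i\wedge dq_i .
\end{equation}
Since $Q_1$ and $Q_2$ are $O(x^{n-1})$, we have
\[
z\sigma=z^2y+\frac{zQ_1+Q_2}{2y}+O(x^{-n-7/2}),
\]
and the fraction is $O(x^{-3/2})$. Hence $\sigma_r=zy_r$ for $r>0$, and
\[
\varpi_\sigma=\sum_{0<r<n}\frac1r\,d(z\sigma_{-r})\wedge dy_r .
\]
The coefficients $z\sigma_{-r}$ in this sum belong to exponents at least $-n-\frac12$, so the remainder does not affect them. Therefore $\Omega(z)=z^2\Omega_0+z\Omega_1+\Omega_2$, where
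\begin{equation}\label{three}
\begin{aligned}
\Omega_0&=\sum_{0<r<n}\frac1r\,dy_{-r}\wedge dy_r=\pi^*\omega,\\
\Omega_1&=\sum_{0<r<n}\frac1{2r}\,d(Q_1/y)_{-r}\wedge dy_r+\frac12\sum_{i=1}^n dp_i\wedge dq_i,\\
\Omega_2&=\sum_{0<r<n}\frac1{2r}\,d(Q_2/y)_{-r}\wedge dy_r+\frac12\sum_{i=1}^n dv_i\wedge dq_i .
\end{aligned}
\end{equation}
These forms are visibly closed, and $\Omega_0$ has rank $2n$ because $\pi$ is a submersion.

\begin{prop}[$A_{2n}$ metric]\label{hk}
The distribution $L(z)$ lies in the kernel of $\Omega(z)$. Consequently there is a compatible complex hyper-K\"ahler metric $g$ which satisfies \eqref{kahlerforms}, and $g(\frac12(J+\ii K)\cdot,\cdot)=\pi^*\omega$.
\end{prop}

\begin{proof}
Let $V(Q)=DA$, so that $A\in\A$. At $q_i$, equations \eqref{flowq} and \eqref{dQ} give
\[
(du_i\wedge dq_i)(V,\cdot)=\Res_{q_i}(A\phi_i)\,dq_i+\Res_{q_i}(A\psi_i)\,du_i=\Res_{q_i}(A\,dQ).
\]
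At infinity, dividing \eqref{fuchs} by $2\sigma$ gives
\[
V(\sigma)=(A\sigma)'-\frac{A'''}{4\sigma},\qquad\text{so}\qquad \p^{-1}V(\sigma)=A\sigma+O(x^{-n-7/2}).
\]
As $d\sigma=O(x^{n-3/2})$, the remainder contributes nothing to \eqref{varpi}, and
\[
\varpi_\sigma(V,\cdot)=\Res_\infty(A\sigma\,d\sigma)=\tfrac12\Res_\infty(A\,dQ).
\]
Each component of $A\,dQ$ is rational in $x$, with poles only at the $q_i$ and $\infty$. By the residue theorem,
\[
2\,\Omega(z)(V,\cdot)=\Res_\infty(A\,dQ)+\sum_{i=1}^n\Res_{q_i}(A\,dQ)=0 .
\]
The remaining assertions follow from Propositions \ref{islax} and \ref{criterion}.
\end{proof}

\subsection{The homothety and the hyper-Lagrangians}

\begin{prop}\label{homothety}
We have $\mathcal{L}_Wg=g$, where
\[
W=\frac{1}{2n+3}\sum_{i=1}^n\Big((2n-2i+4)a_i\frac{\p}{\p a_i}+2q_i\frac{\p}{\p q_i}+(2n+1)p_i\frac{\p}{\p p_i}-2v_i\frac{\p}{\p v_i}\Big).
\]
\end{prop}

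\begin{proof}
The field $(2n+3)W$ generates the $\C^*$-action
\[
\tau_t(a_i,q_i,p_i,v_i)=(t^{2n-2i+4}a_i,\;t^2q_i,\;t^{2n+1}p_i,\;t^{-2}v_i).
\]
Put $\kappa=t^{2n+3}$, and display the dependence on $z$. Then $\tau_t^*u_i(z)=t^{-2}u_i(\kappa z)$, and
\[
\tau_t^*Q(x;z)=t^{-4}Q(t^{-2}x;\kappa z)
\]
by $(*)$, since the difference of the two sides is $O(x^{n-1})$ and vanishes at each $t^2q_i$. In particular the zeros of $Q_0$ are only rescaled, so the action preserves $X$.

Taking square roots gives $\tau_t^*\sigma_r(z)=t^{-2r}\sigma_r(\kappa z)$. The powers of $t$ cancel in each term of \eqref{darboux} and \eqref{Omega}, so $\tau_t^*\Omega(z)=\Omega(\kappa z)$. Thus $\tau_t$ preserves $\ker\Omega_0$ and $\ker\Omega_2$, and hence $I$, while it multiplies $\Omega_1$ by $\kappa$. From $g(I\cdot,\cdot)=\ii\Omega_1$ we get $\tau_t^*g=t^{2n+3}g$. Differentiating at $t=1$ proves the claim.
\end{proof}

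\begin{prop}\label{foliation}
The distribution $\B$ is a projectable hyper-Lagrangian foliation.
\end{prop}

\begin{proof}
It has rank $2n$ and is tangent to the level sets of $(a,q)$. Every term in \eqref{three} has a factor $dq_i$ or a factor $dy_r$ with $r>0$, and these vanish on $\B$. So $\B$ is Lagrangian for the three forms \eqref{kahlerforms}. Proposition \ref{hk} gives $\ker(J+\ii K)=\ker d\pi$, and by \eqref{projects} the image of $\B$ is the rank-$n$ foliation of $M$ by the level sets of $a$.
\end{proof}

Propositions \ref{islax}, \ref{hk}, \ref{homothety} and \ref{foliation} together prove Theorem \ref{main}.

\begin{rem}
For $n=1$ the proof of Proposition \ref{islax} gives
\[
E_1=\p_v,\qquad F_1=-\p_p,\qquad E_2=-2p\,\p_q-(3q^2+a)\,\p_p,\qquad F_2=\p_a-2v\,\p_q .
\]
Also $\Omega_2=\frac12dv\wedge\theta$ with $\theta=dq+2v\,da$, so $e_{12}=-p$ and
\[
g=\theta\odot dp-2p\,dv\odot da-\frac{3q^2+a}{2p}\,\theta\odot\theta .
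\]
Up to an overall sign this is the metric of \cite[\S6.2]{DM}, where $2pv$ is used as a coordinate in place of $v$.
\end{rem}

\begin{rem}\label{moy}
Near $q_i$ we have $\sqrt Q=\frac{\sqrt3}{2s}+\frac{u_i}{\sqrt3}+O(s)$, and the analogue of the residue \eqref{varpi} at $q_i$ is $\frac12du_i\wedge dq_i$. By the bilinear relation, \eqref{Omega} is therefore a constant multiple of the $2$-form which Moy \cite{M} obtains from the curves $y^2=Q(x)$. This interpretation plays no part in the proof.
\end{rem}

\section{Outlook}
We have obtained the metric of \cite{DM} from the three closed forms \eqref{three}. The assumption that $Q_0$ has simple zeros was used only to interpret $\varpi_y$ as an intersection form. The metric, the homothety and the foliation therefore extend over the discriminant, wherever the $q_i$ are distinct and the $p_i$ are non-zero.

We have not treated the lattice conditions which turn the metric into a Joyce structure. They are not part of Theorem \ref{main}, and are established in \cite{M}. Lemma \ref{local} depends only on the expansion \eqref{apparent}, so it holds for any potential with apparent singularities of this kind. A natural next question is whether it gives an equally short construction when $Q_0(x)dx^2$ has poles of even order, as in the Painlev\'e II example of \cite{BDM}.

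\end{document}
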